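\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcounter{remarknumber}
\newenvironment{remark}{\refstepcounter{remarknumber}\noindent
{\bfseries Remark \theremarknumber.}}{\medskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\toD}{\overset{\mathrm{D}}{\longrightarrow}}
\newcommand{\eqD}{\overset{\mathrm{D}}{=}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\title{Ratios of Independent L\'evy Processes and\\
Self-normalization with Signed Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
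\noindent Let $A_t$ and $B_t$ be independent real L\'evy processes or random
walks. We prove that $|A_t|/|B_t|^{\gamma}$ has a positive finite limit in
distribution, at $0$ or at $\infty$, if and only if both are attracted to
strictly stable laws with matching norming functions. Nothing is assumed about
moments, symmetry or the signs of the jumps. It follows that, once two times
are observed, no random normalization reaches beyond the classical stable limit
theorem: if $(V_t,V_{2t})/N_t$ converges for some random variables $N_t$, and
the first component of the limit is a.s.\ non-zero, then $V_t$ is attracted to
a strictly stable law. In particular, for a random walk, $S_{2n}/S_n$ converges
in distribution exactly under strictly stable attraction. We also determine,
for two-valued weights, when the randomly weighted self-normalized process
$U_t/V_t$ converges if $V_t$ is an arbitrary L\'evy process instead of a
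subordinator.

\textit{AMS Subject Classification:} MSC 60G51; MSC 60F05; MSC 60E10.

\textit{Keywords:} L\'evy process; self-normalization; random norming; stable
distributions; Mellin transform.
\end{abstract}

\section{Introduction and statements of three main results}

We first fix the objects to be studied. Let $V_t$, $t\ge0$, be a real L\'evy
process with exponent $\Psi$, that is, $Ee^{\ii sV_t}=e^{-t\Psi(s)}$. Let
$\Lambda$ be its L\'evy measure and put $\Lb(x)=\Lambda\{y:|y|>x\}$. The process
may have jumps of both signs, a drift and a Gaussian part. For a bounded random
variable $X$, let $(U_t,V_t)$ be the bivariate L\'evy process with
\[
E\exp(\ii s_1U_t+\ii s_2V_t)=\exp\{-tE\Psi(s_1X+s_2)\}.
\]
For a driftless subordinator this is the process of Kevei and Mason \cite{KM},
in which each jump of $V_t$ is weighted by an independent copy of $X$. If $X$
takes two values $x_1$ and $x_0$, with probabilities $p\in(0,1)$ and $q=1-p$,
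then we may write
\begin{equation}
U_t=x_1A_t+x_0B_t,\qquad V_t=A_t+B_t,\label{split}
\end{equation}
where $A$ and $B$ are independent L\'evy processes with exponents $p\Psi$ and
$q\Psi$. So the self-normalized process $U_t/V_t$ is a function of a ratio of
independent L\'evy processes. The same is true of $V_{2t}/V_t$, in which the
process is normalized by its own past.\smallskip

Throughout, $L$ stands for $0$ or $\infty$, and limits in $t$ are taken as
$t\to L$ unless stated otherwise. For random walks $L=\infty$ and $t$ is an
integer. We set $x/0:=0$. To exclude trivialities we assume that $V$ is not
identically zero and, when $L=0$, that it is not a compound Poisson process.
Then $P\{V_t=0\}\to0$.

A non-zero L\'evy process in $\mathbb{R}^d$, or its law at time $1$, is
\textit{strictly stable} with index $\alpha$ if $\Psi(rs)=r^\alpha\Psi(s)$ for
all $r>0$. On the line this means
\begin{equation}
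\Psi(s)=ks^{\alpha}e^{-\ii\vartheta},\quad s>0,\label{stable}
\end{equation}
with $k>0$, $0<\alpha\le2$ and $|\vartheta|\le\pi/2$. The case
$|\vartheta|=\pi/2$ is that of a \textit{drift}, $V_t=\mu t$ with $\mu\ne0$. We
count drifts as strictly stable. A strictly stable law has no atom at
$0$.\smallskip

Two lines of work lead to our question. Let $Y_1,Y_2,\dots$ be i.i.d.\ copies of
$Y$ and put $S_n=Y_1+\dots+Y_n$. For $Y\ge0$ and i.i.d.\ integrable weights
$X_i$, independent of the $Y_i$, Breiman \cite{Brei} studied
\begin{equation}
T(n)=\frac{\sum_{i=1}^nX_iY_i}{\sum_{i=1}^nY_i}.\label{Tn}
\end{equation}
He conjectured that convergence to a nondegenerate law for a single
distribution of $X$ forces the tail of $Y$ to be regularly varying. Mason and
Zinn \cite{MZ} proved this when $X$ has a moment of order greater than $2$.
Kevei and Mason proved the corresponding theorem for subordinators \cite{KM},
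and later weakened the moment assumption \cite{KM2}. Pavlenkov \cite{Pav} treats
subsequences and the slowly varying case, and reports that a preprint of Lenzi
claims the full conjecture. All of this work concerns $Y\ge0$.

The second line concerns $S_n/(\sum_{i\le n}Y_i^2)^{1/2}$. Logan, Mallows, Rice
and Shepp \cite{LMRS} conjectured that its only nontrivial limit laws are those
that arise from stable summands. Gin\'e, G\"otze and Mason \cite{GGM} settled
the case of a standard normal limit, and Chistyakov and G\"otze \cite{CG} the
general case. For functional versions see \cite{CSW} and \cite{CH}.

These results suggest a general principle. Self-normalization spares us from
knowing the norming constants, but unless one summand dominates, it gives no
limit theorem outside the stable domains of attraction. In each of them,
however, the normalizer is one particular function of a sum of non-negative
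terms, so that Laplace transforms are available. We prove the principle for all
normalizers at once, at the price of observing the process at two times. The
key is the following theorem, in which the denominator may change sign.

\begin{theorem}\label{T1}
Let $A$ and $B$ be independent real L\'evy processes, or independent real random
walks, and let $\gamma>0$. Then
\begin{equation}
|A_t|/|B_t|^{\gamma}\toD R\label{conv}
\end{equation}
for some random variable $R$ with $P\{0<R<\infty\}=1$ if and only if there is a
function $b(t)>0$ such that
\[
A_t/b(t)^{\gamma}\toD Z\quad\text{and}\quad B_t/b(t)\toD Z',
\]
where $Z$ and $Z'$ are strictly stable. In this case the index of $Z'$ is
$\gamma$ times that of $Z$, and $R\eqD|Z|/|Z'|^\gamma$ with $Z$ and $Z'$
independent.
\end{theorem}

\begin{remark}
The hypothesis involves only absolute values, while the conclusion includes
signs. Taking $\gamma=1/2$ and $B_n$ a sum of squares covers Student's statistic
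with the variance estimated from a second sample. Taking $B_t=t$ and $\gamma=1$
shows, for example, that convergence of $|A_t|/t$ to a positive limit implies
convergence of $A_t/t$.
\end{remark}

\begin{remark}
Independence cannot be dropped. Let $Z_t$ and $Z'_t$ be independent copies of a
strictly stable process with exponent $\Psi$, and let $\tau_t$ be an independent
gamma subordinator. Then $(Z_{\tau_t},Z'_{\tau_t})$ is a bivariate L\'evy
process, and the law of $Z_{\tau_t}/Z'_{\tau_t}$ does not depend on $t$. But its
coordinates have exponent $\log(1+\Psi)$ and are attracted to no strictly stable
law at $0$. Nor is convergence along a geometric sequence of times enough, as
strictly semistable processes show.
\end{remark}

Our second result is the principle announced above.

\begin{theorem}\label{T2}
Let $V$ be a L\'evy process or a random walk in $\mathbb{R}^d$. The following
are equivalent.

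(i) There are non-zero real random variables $N_t$, depending on $V$ in any way,
such that $(V_t,V_{2t})/N_t\toD(W,W')$ with $P\{W=0\}=0$.

(ii) There is a deterministic $b(t)>0$ such that $V_t/b(t)$ converges in
distribution to a strictly stable law.

\noindent For $d=1$ they are also equivalent to

(iii) $V_{2t}/V_t$ converges in distribution to a finite random variable.
\end{theorem}

\begin{corollary}\label{C1}
For $d=1$, $(V_{2t}-V_t)/V_t$ converges to the standard Cauchy law if and only
if $V_t/b(t)$ converges to the standard normal law for some $b(t)>0$.
\end{corollary}

\begin{remark}
Theorem \ref{T2} may be read as a version, with random norming and only two
times, of Lamperti's theorem \cite{Lam} that scaling limits are self-similar.
Part (iii) contrasts with the deterministic situation, where convergence of
$f(2t)/f(t)$ does not make $f$ regularly varying. Corollary \ref{C1} is an
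analogue of the theorem of \cite{GGM}. It has no counterpart at a fixed time:
Steck \cite{Steck} and Laha \cite{Laha} gave non-normal i.i.d.\ pairs whose
quotient is Cauchy.
\end{remark}

Finally we return to $U_t/V_t$. For two-valued weights, which include the random
signs behind the arcsine law, we obtain a complete answer for every L\'evy
process. All stable indices in $(0,2]$ now occur.

\begin{theorem}\label{T3}
Let $V$ be a real L\'evy process and let $X$ be two-valued as in (\ref{split}).
Then $U_t/V_t$ converges in distribution to a finite random variable $T$ if and
only if one of the following holds.

(i) For some $b(t)>0$, $V_t/b(t)\toD Z_1$, where $Z_t$ is a strictly stable
process other than a drift. In this case $T\eqD x_0+(x_1-x_0)Z_p/Z_1$.

(ii) $\Lb$ is slowly varying at $L$ and, if $L=0$, $V_t$ is the sum of its jumps.
In this case $T\eqD X$.

(iii) For some $b(t)>0$, $V_t/b(t)$ converges in probability to $1$ or to $-1$.
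In this case $T=EX$.

\noindent The same holds for the sums (\ref{Tn}) with any real $Y$ that is not
a.s.\ zero, with $S_n$ in place of $V_t$ and $P\{|Y|>x\}$ in place of $\Lb(x)$.
\end{theorem}

\begin{remark}
For zero/one weights $U_t/V_t\eqD V_{pt}/V_t$, so Theorem \ref{T3} also decides
when $V_{pt}/V_t$ converges, for any $0<p<1$. For subordinators it reduces to
the two-valued case of Theorem 1 of \cite{KM}, with one difference. The arXiv
version of \cite{KM} states the degenerate case as regular variation of $\Lb$
with index $-1$. That is sufficient but not necessary, as a Poisson process at
infinity shows.
\end{remark}

\begin{remark}
We do not treat weights with more than two values. For signed jumps this appears
to be hard: with centered normal weights, (\ref{Tn}) is a normal variable times
$(\sum Y_i^2)^{1/2}/S_n$, so the problem contains a sign-free form of the
theorem of \cite{CG}. Also, Theorem \ref{T2} says nothing about limits in which
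$W$ has an atom at $0$.
\end{remark}

The main step of the proof is a rigidity statement: under a regularity
condition, if the law of $|A_t|/|B_t|^\gamma$ does not depend on $t$, then $A$
and $B$ are strictly stable. The Mellin transform of this law is, up to an
explicit factor, the product of a function analytic in a left half-plane and a
function analytic in a right half-plane. The singular part of each factor is a
polynomial in $t$. We deduce that its poles cannot move with $t$, and hence
that the zeros of the other factor cannot move either. The two half-planes are
then glued together as in the classical Wiener--Hopf method.

Section 2 gives the representation of the Mellin transform. Section 3 states the
results on subsequential limits, including the rigidity statement, and Section 4
contains the proofs. Two analytic lemmas are deferred to the Appendix.

\section{Preliminaries}

\subsection{A representation for the Mellin transform of $|A_t|$}

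Call an exponent $\Psi$ \textit{regular} if for some $0<\kappa<1$ and
$C<\infty$,
\begin{equation}
|\Psi(s)|\le Cs^{\kappa}\ \text{ for }0<s\le1,\qquad
\re\Psi(s)\ge C^{-1}s^{\kappa}\ \text{ for }s\ge1.\label{reg}
\end{equation}
These bounds persist when $\kappa$ is decreased. For a L\'evy process $A$ with
regular exponent $\Psi$, put $\phi_t(s)=E\cos(sA_t)=\re e^{-t\Psi(s)}$ and
\[
H_A(t,w)=1+w\int_0^1(\phi_t(s)-1)s^{w-1}\dd s
+w\int_1^\infty\phi_t(s)s^{w-1}\dd s .
\]
For $\re w>0$ this is simply $w\int_0^\infty\phi_t(s)s^{w-1}\dd s$.

\begin{proposition}\label{P1}
The function $H_A$ is continuous on $\{t>0,\ \re w>-\kappa\}$ and analytic in
$w$ there. Moreover:

(i) For $-\kappa<\re w<1$,
\begin{equation}
H_A(t,w)=\Gamma(1+w)\cos(\pi w/2)\,E|A_t|^{-w}.\label{mellin}
\end{equation}

(ii) For $\re w\ge0$, $\log|H_A(t,w)|\le C_t(1+\re w)\log(2+|w|)$.

(iii) For each integer $m\ge1$,
\begin{equation}
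H_A(t,w)=\sum_{j=1}^mt^ja_j(w)+r_m(t,w),\qquad\re w>-\kappa,\label{poly}
\end{equation}
where the $a_j$ are analytic and do not depend on $t$, and each $r_m(t,\cdot)$
extends analytically to $\re w>-(m+1)\kappa$.
\end{proposition}

The exponent (\ref{stable}) with $|\vartheta|<\pi/2$ is regular, and direct
integration gives
\begin{equation}
H_A(1,w)=\Gamma(1+w/\alpha)\,k^{-w/\alpha}\cos(\vartheta w/\alpha).\label{Hst}
\end{equation}
Together with (\ref{mellin}) this is the classical formula for the absolute
moments of a stable law; see Zolotarev \cite{Zol}. For a drift we take
(\ref{Hst}) as the definition of $H_A(1,w)$, and then (\ref{mellin}) at $t=1$
holds by inspection.

\subsection{Proof of Proposition \ref{P1}}

Since $\re\Psi\ge0$, Taylor's formula gives, for $m\ge0$,
\[
\bigg|e^{-t\Psi(s)}-\sum_{j=0}^m\frac{(-t\Psi(s))^j}{j!}\bigg|
\le|t\Psi(s)|^{m+1}.
\]
With $m=0$ and (\ref{reg}) this shows that the integrals defining $H_A$ converge
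locally uniformly, the second one for all $w$. With general $m$ it gives (iii),
where
\[
a_j(w)=\frac{(-1)^jw}{j!}\int_0^1\re\big(\Psi(s)^j\big)s^{w-1}\dd s .
\]
For $x=\re w\ge0$ the first integral in $H_A$ is at most $Ct/\kappa$ in modulus.
The second is at most a constant depending on $t$ times
$\sup_{s\ge1}s^x\exp\{-ts^\kappa/(2C)\}\le\exp\{C_tx\log(2+x)\}$. This proves
(ii).

By (\ref{reg}), $A_t$ has a bounded density. For $0<r<\kappa$, $E|A_t|^r$ is a
multiple of $\int_0^\infty(1-\phi_t(s))s^{-r-1}\dd s$ and so is finite. Hence
both sides of (\ref{mellin}) are analytic in the strip. For $0<w<1$ and
$\varepsilon>0$,
\[
\int_0^\infty e^{-\varepsilon s}\phi_t(s)s^{w-1}\dd s
=\Gamma(w)\,E\re(\varepsilon-\ii A_t)^{-w}.
\]
Letting $\varepsilon\searrow0$, with the dominating variable $|A_t|^{-w}$ on the
right, proves (\ref{mellin}) for these $w$, and hence in the strip. \done

\section{Asymptotic distribution results along subsequences}

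Fix $\gamma>0$. We identify a pair $(A,B)$ of independent L\'evy processes with
its pair of exponents $\e=(\Psi,\Upsilon)$. Let $\dist$ be a metric for locally
uniform convergence of such pairs. This convergence is equivalent to weak
convergence of the laws at time $1$, and implies it at all times. We call $\e$ a
\textit{stable pair} if both coordinates are strictly stable.

Whenever $P\{B_t=0\}<1/2$, let $\beta_\e(t)>0$ be the unique solution of
$E\exp(-|B_t|/\beta)=1/2$, and set
\[
\Theta_t\e=\Big(t\Psi\big(\cdot/\beta_\e(t)^\gamma\big),\
t\Upsilon\big(\cdot/\beta_\e(t)\big)\Big).
\]
These are the exponents of $A_t/\beta_\e(t)^\gamma$ and $B_t/\beta_\e(t)$. Both
$\beta_\e(t)$ and $\Theta_t\e$ are jointly continuous on the open set where they
are defined, and there
\begin{equation}
\Theta_r\Theta_t\e=\Theta_{rt}\e,\qquad
\beta_\e(rt)=\beta_\e(t)\,\beta_{\Theta_t\e}(r).\label{flow}
\end{equation}

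Suppose that a pair $\e_0$ of L\'evy processes satisfies (\ref{conv}) with
$0<R<\infty$ a.s. By our convention on division, $P\{A_tB_t=0\}\to0$, so
$\Theta_t\e_0$ is defined for $t$ near $L$. Let $\K$ be the set of its limit
points as $t\to L$.

\begin{proposition}\label{P2}
(i) Every sequence $t_n\to L$ has a subsequence along which $\Theta_{t_n}\e_0$
converges. Thus $\K$ is non-empty and compact.

(ii) For $\e\in\K$ and all $t>0$ we have $P\{A_tB_t=0\}=0$, $\Theta_t\e\in\K$ and
$|A_t|/|B_t|^\gamma\eqD R$. Also $\beta_\e(1)=1$.

(iii) There are $0<\kappa<1$ and $C<\infty$, depending only on $\K$, such that
the following holds. Let $\Phi$ be either coordinate of $\e\in\K$, and let
$\Phi_t$ be the same coordinate of $\Theta_t\e$. Then $|\Phi(s)|\le Cs^\kappa$
for $0<s\le1$. If $\re\Phi_t(1)\ge c_0$ for all $0<t\le1$, then
$\re\Phi(s)\ge c_0s^\kappa/2$ for $s\ge1$.
\end{proposition}

Bounds of the type in (iii) go back to Pruitt's work \cite{Pr83} on the Feller
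class. The next result is the rigidity statement, and does not refer to $\K$.

\begin{proposition}\label{P3}
Let $A$ and $B$ be independent L\'evy processes with regular exponents. If the
law of $|A_t|/|B_t|^\gamma$ is the same for all $t>0$, then $A$ and $B$ are
strictly stable.
\end{proposition}

The exponent of a drift is not regular, and drifts do occur in $\K$. They need a
separate argument.

\begin{proposition}\label{P4}
Suppose that the first coordinate of $\e^*\in\K$ is a drift. Then $\e^*$ is a
stable pair, and there is a $\delta_0>0$ such that
\begin{equation}
\e\in\K\ \text{ and }\ \sup_{0<t\le1}\dist(\Theta_t\e,\e^*)\le\delta_0
\quad\Longrightarrow\quad\e\text{ is a stable pair.}\label{local}
\end{equation}
\end{proposition}

The law of $R$ need not determine the stable pair. For $\gamma=1$, two Brownian
motions give the same limit as a drift and a symmetric Cauchy process. The
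following weaker fact will be enough.

\begin{proposition}\label{P5}
The set $\K$ contains at most countably many stable pairs. Each of them has
indices $(\alpha,\gamma\alpha)$ for some $\alpha$, and is fixed by every
$\Theta_t$.
\end{proposition}

\section{Proofs of results}

\subsection{Proofs of Propositions \ref{P2}--\ref{P5}}

\noindent\textbf{Proof of Proposition \ref{P2}.} Let $(A^0,B^0)$ be the
processes of $\e_0$ and write $b(t)=\beta_{\e_0}(t)$. The variables
$\log|A^0_t|$ and $\gamma\log|B^0_t|$ are independent and their difference is
tight as $t\to L$. Hence the difference of two independent copies of
$\gamma\log|B_t^0|$ is tight. By the symmetrization inequality, both variables
are tight after subtracting a median $m(t)$ of the second. It follows that
$\gamma\log b(t)-m(t)$ is bounded near $L$, so
\begin{equation}
\log|A^0_t/b(t)^\gamma|\ \text{ and }\ \log|B^0_t/b(t)|\ \text{ are tight as }
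t\to L.\label{tight}
\end{equation}
Weak limits of infinitely divisible laws are infinitely divisible, so (i)
follows. We also obtain the assertions of (ii) for $t=1$.

Let $\Theta_{t_n}\e_0\to\e$ and fix $t>0$. Then $B^0_{tt_n}/b(t_n)\toD B_t$,
which is not a.s.\ zero because $B_1$ is not. By (\ref{tight}),
$b(tt_n)/b(t_n)$ is bounded away from $0$ and $\infty$, and therefore
$P\{B_t=0\}=0$. So $\Theta_t\e$ is defined, and by continuity and (\ref{flow})
it equals $\lim_n\Theta_{tt_n}\e_0\in\K$. Applying the case $t=1$ to
$\Theta_t\e$ completes the proof of (ii).

For (iii), let $\sigma(t)$ be $\beta_\e(t)^\gamma$ or $\beta_\e(t)$, according
to the coordinate, so that $\Phi(s)=t^{-1}\Phi_t(\sigma(t)s)$. By (\ref{flow})
and compactness there is a $C_0>2$, depending only on $\K$, with
$\sigma(rt)\le C_0\sigma(t)$ for $1\le r\le2$ and $t>0$. Put
$\kappa=\log2/\log C_0$. Let $M$ bound all coordinates of members of $\K$ on
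$[0,1]$. If $C_0^{-j-1}<s\le C_0^{-j}$ with $j\ge0$, then $\sigma(2^j)s\le1$, so
$|\Phi(s)|\le M2^{-j}\le2Ms^\kappa$.

Now let $s\ge1$. Since $\sigma$ is continuous, $\sigma(1)=1$ and $\sigma(0+)=0$,
there is a $t\le1$ with $\sigma(t)=1/s$. From
$1=\sigma(1)\le C_0t^{-1/\kappa}\sigma(t)$ we get $t\le2s^{-\kappa}$. Hence
$\re\Phi(s)=t^{-1}\re\Phi_t(1)\ge c_0s^\kappa/2$. \done

\noindent\textbf{Proof of Proposition \ref{P3}.} Take a common $\kappa$ in
(\ref{reg}), put $\varepsilon=\kappa\min(1,1/\gamma)$, and define
\[
f(t,z)=H_A(t,-z),\quad\re z<\varepsilon;\qquad
g(t,z)=H_B(t,\gamma z),\quad\re z>-\varepsilon .
\]
Both are analytic in $z$ and equal $1$ at $z=0$. By (\ref{mellin}) and
independence,
\begin{equation}
f(t,z)\,g(t,z)=c(z),\qquad|\re z|<\varepsilon,\label{prod}
\end{equation}
where
\begin{equation}
c(z)=\Gamma(1-z)\Gamma(1+\gamma z)\cos\frac{\pi z}2\,\cos\frac{\pi\gamma z}2\;
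E\big(|A_t|/|B_t|^\gamma\big)^z\label{cz}
\end{equation}
does not depend on $t$. Fix $m\ge1$ and let
$\Omega_m=\{-\varepsilon<\re z<(m+1)\kappa\}$.\smallskip

\noindent\textit{Step 1: $c$ extends meromorphically to $\Omega_m$.} For
distinct $t_0,\dots,t_{m+1}>0$, write $[\,\cdot\,]$ for the divided difference
in $t$ at these nodes. It annihilates polynomials of degree at most $m$. So by
(\ref{poly}), $[f](z)=[r_m](-z)$ extends analytically to $\Omega_m$.

The nodes can be chosen so that $[f]\not\equiv0$. Otherwise $f(t,\ii y)$ would
be a polynomial in $t$ for every real $y$. By (\ref{mellin}), the bounded
function $t\mapsto E|A_t|^{\ii y}$ would then be a polynomial, and hence
constant. The law of $|A_t|$ would not depend on $t$, which is impossible, since
$A_1\ne0$ a.s.\ and $A_t\to0$ as $t\searrow0$.

By (\ref{prod}), $[f]=c\,[1/g]$ in the strip $|\re z|<\varepsilon$. The function
$[1/g]$ is meromorphic in $\Omega_m$, and it is not identically zero because
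$[f]$ is not. Thus $c=[f]/[1/g]$ is the required extension.\smallskip

\noindent\textit{Step 2: the zeros of $g(t,\cdot)$ do not depend on $t$.} By
Step 1, each $f(t,\cdot)=c/g(t,\cdot)$ extends meromorphically to $\Omega_m$.
Write (\ref{poly}) for $t=1,\dots,m$ and solve this Vandermonde system. We find
that $a_1(-z),\dots,a_m(-z)$ extend meromorphically to $\Omega_m$. By the
identity theorem,
\[
f(t,z)=\sum_{j=1}^mt^ja_j(-z)+r_m(t,-z)\quad\text{in }\Omega_m,
\text{ for every }t>0 .
\]
Let $\mathcal{Z}$ consist of the poles of the $a_j(-z)$ and the zeros and poles
of $c$ in $\Omega_m$. This set has no accumulation point in $\Omega_m$ and does
not depend on $t$. For $z\in\Omega_m\setminus\mathcal{Z}$, $f(t,z)$ is finite
and $c(z)\neq0$, so $g(t,z)\ne0$ for every $t$.

Given $z_0\in\mathcal{Z}$, take a closed disc in $\Omega_m$, centered at $z_0$,
that contains no other point of $\mathcal{Z}$. On its boundary $g$ is jointly
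continuous and never vanishes. By Rouch\'e's theorem the order of the zero of
$g(t,\cdot)$ at $z_0$ is locally constant in $t$, and hence constant. Since $m$
is arbitrary, $g(t,\cdot)/g(1,\cdot)$ is analytic and zero-free in
$\re z>-\varepsilon$. Interchanging the roles of $A$ and $B$ shows that
$f(t,\cdot)/f(1,\cdot)$ is analytic and zero-free in
$\re z<\varepsilon$.\smallskip

\noindent\textit{Step 3: gluing.} Fix $t$. By (\ref{prod}),
\[
\frac{f(t,z)}{f(1,z)}=\frac{g(1,z)}{g(t,z)},\qquad|\re z|<\varepsilon .
\]
So the two sides define an entire function without zeros, equal to $1$ at the
origin. By Proposition \ref{P1}(ii) and Lemma \ref{L1} in the Appendix, it
equals $e^{\lambda z}$ for some $\lambda=\lambda(t)$. This number is real, as
$f$ is real for real $z$. On the imaginary axis (\ref{mellin}) now gives
$|A_t|\eqD e^{\lambda(t)}|A_1|$ and $|B_t|\eqD e^{\lambda(t)/\gamma}|B_1|$.
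Lemma \ref{L2} in the Appendix finishes the proof. \done

\noindent\textbf{Proof of Proposition \ref{P4}.} If the first coordinate of any
$\e\in\K$ is a drift, then Proposition \ref{P2}(ii) gives
$|B_t|\eqD t^{1/\gamma}|B_1|$. By Lemma \ref{L2}, $B$ is then strictly stable
with index $\gamma$. This applies to $\e^*$, and it remains to show that the
hypothesis of (\ref{local}) forces $A$ to be a drift.

Write $A^*_t=\mu t$ and $\Upsilon^*(s)=ks^\gamma e^{-\ii\vartheta}$. If $B^*$ is
a drift too, then $R$ is constant. By independence, $|A_1|$ is then constant for
every $\e\in\K$. A bounded infinitely divisible variable is degenerate, so $A$
is a drift. We may therefore assume $|\vartheta|<\pi/2$.

Choose $0<\eta<1$ with $(1+\eta)|\vartheta|<\pi/2$, and put
$H^*(w)=H_{B^*}(1,w)$. By (\ref{Hst}) there is a $c_1>0$ with
$H^*(\gamma z)\ge2c_1$ for $0\le z\le1+\eta$. Let $\e$ satisfy the hypothesis of
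(\ref{local}) and write $\Theta_t\e=(\Psi_t,\Upsilon_t)$ and $\beta=\beta_\e$.
If $\delta_0$ is small, then $\re\Upsilon_t(1)\ge c_0:=(k/2)\cos\vartheta$ for
all $t\le1$. Proposition \ref{P2}(iii), applied to $\Theta_t\e$, shows that
$\Upsilon_t$ is regular and that
\[
\re\Upsilon_t(s)\ge c_0s^\kappa/2,\qquad s\ge1,\ t\le1 .
\]
The same bound holds for $\Upsilon^*$. Let $H^{(t)}(w)$ be the function $H(1,w)$
formed from the exponent $\Upsilon_t$. For $w>0$ and $N\ge1$,
\[
|H^{(t)}(w)-H^*(w)|\le N^w\sup_{0\le s\le N}
\big|e^{-\Upsilon_t(s)}-e^{-\Upsilon^*(s)}\big|
+2w\int_N^\infty e^{-c_0s^\kappa/2}s^{w-1}\dd s .
\]
Choosing first $N$ large and then $\delta_0$ small, we obtain
\begin{equation}
H^{(t)}(\gamma z)\ge c_1,\qquad0\le z\le1+\eta,\ t\le1.\label{pos}
\end{equation}

Now $|A_t|/|B_t|^\gamma\eqD R\eqD|\mu|/|B_1^*|^\gamma$. By independence and
(\ref{mellin}),
\begin{equation}
E\big|A_t/\beta(t)^\gamma\big|^z
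=|\mu|^z\,\frac{H^*(\gamma z)}{H^{(t)}(\gamma z)},\qquad0<z<1/\gamma.
\label{mom}
\end{equation}
By (\ref{pos}) the right side is analytic in a neighborhood of $[0,1+\eta]$.
Landau's theorem says that the real point of the abscissa of convergence of the
Laplace transform of a positive measure is a singularity of the transform
(\cite{Wid}, Chapter II, Theorem 5b). Hence the left side is finite at
$z=1+\eta$, and (\ref{mom}) holds there. Thus
$E|A_t|^{1+\eta}\le C\beta(t)^{\gamma(1+\eta)}$ for $t\le1$.

Choose $\rho<1$ with $\rho(1+\eta)>1$. Since $\beta_{\e^*}(1/2)^\gamma=1/2$, we
may decrease $\delta_0$ so that $\beta_{\Theta_t\e}(1/2)^\gamma\le2^{-\rho}$ for
all $t\le1$. Then (\ref{flow}) gives $\beta(t)^\gamma\le t^\rho$ for $t=2^{-n}$.
Along these times, for each $s$,
\[
\big|e^{-t\Psi(s)}-1-\ii stEA_1\big|\le2E|sA_t|^{1+\eta}=o(t).
\]
Therefore $\Psi(s)=-\ii sEA_1$, and $A$ is a drift. \done

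\noindent\textbf{Proof of Proposition \ref{P5}.} Let $\e\in\K$ be a stable pair,
with parameters $(k,\alpha,\vartheta)$ and $(k',\alpha',\vartheta')$ in
(\ref{stable}). Proposition \ref{P2}(ii) gives
$t^{1/\alpha-\gamma/\alpha'}R\eqD R$, so $\alpha'=\gamma\alpha$. Since
$\beta_\e(t)=t^{1/\alpha'}$, it follows that $\Theta_t\e=\e$.

Put $u=\pi/\alpha$, $v_1=|\vartheta|/\alpha$ and $v_2=|\vartheta'|/\alpha$. By
(\ref{Hst}) and the reflection formula, the function (\ref{cz}) is
\[
c(z)=(k/k')^{z/\alpha}\,\frac{uz}{\sin uz}\,\cos(v_1z)\cos(v_2z),
\]
and it is determined by the law of $R$. Consider a second stable pair in $\K$,
with parameters marked by tildes. Differentiating at $0$ shows that the two
pairs have the same value of $(k/k')^{1/\alpha}$. Hence, for all complex $z$,
\begin{equation}
u\cos(v_1z)\cos(v_2z)\sin(\tilde uz)
=\tilde u\cos(\tilde v_1z)\cos(\tilde v_2z)\sin(uz).\label{trig}
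\end{equation}
The left side vanishes at $z=2^j\pi/\tilde u$ for all $j\ge0$. Each cosine on
the right vanishes at no more than one of these points. So $\sin(uz)$ vanishes
at one of them, and $\tilde u$ is a rational multiple of $u$. If $\tilde v_i>0$,
then taking $z=\pi/(2\tilde v_i)$ shows that $\tilde v_i$ is a rational multiple
of $v_1$, $v_2$ or $\tilde u$. This leaves countably many values of
$(\tilde\alpha,\tilde\vartheta,\tilde\vartheta')$. For each of them the
normalization $\beta(1)=1$ determines $\tilde k'$, and then $\tilde k$ is
determined as well. \done

\subsection{Proof of Theorem \ref{T1}}

Sufficiency is clear, since strictly stable laws have no atom at $0$. For
necessity we first consider L\'evy processes. By Propositions \ref{P2}(i) and
\ref{P5} it is enough to show that $\K$ consists of a single stable pair. (Any
two norming functions as in the theorem are asymptotically proportional, by
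convergence of types, so the indices do not depend on the choice.)\smallskip

\noindent\textit{Step 1: there are a stable pair $\e^*\in\K$ and a $\delta_0>0$
for which (\ref{local}) holds.} Suppose that some member of $\K$ has a
coordinate that is a drift. Interchanging $A$ and $B$ and replacing $\gamma$ by
$1/\gamma$ changes neither the assertion of the theorem nor, by (\ref{tight}),
the existence of such a subsequential limit. So we may assume that it is the
first coordinate, and Proposition \ref{P4} applies.

Suppose next that no member of $\K$ has such a coordinate. We claim that
$\re\Phi(1)>0$ for each coordinate $\Phi$ of each $\e\in\K$. If $\re\Phi(1)=0$,
then $\Phi$ has no Gaussian part and its L\'evy measure is carried by
$2\pi\mathbb{Z}\setminus\{0\}$, so this measure is finite. The corresponding
process then equals a constant $\mu t$ at time $t$ with probability tending to
$1$ as $t\searrow0$. Take a limit point of $\Theta_t\e$ as $t\searrow0$. It
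belongs to $\K$, and it has a degenerate coordinate with no atom at $0$, that
is, a drift. This contradiction proves the claim.

By compactness, $\re\Phi(1)$ is bounded below on $\K$ by a positive constant. By
Proposition \ref{P2}(iii) all coordinates of members of $\K$ are regular. By
Propositions \ref{P2}(ii) and \ref{P3}, every member of $\K$ is a stable pair.
Any $\e^*\in\K$ and $\delta_0$ will do.\smallskip

\noindent\textit{Step 2: $\K=\{\e^*\}$.} We use an exit time argument, as in the
Butler--McGehee lemma of dynamical systems \cite{FW}. Suppose that $\K$ contains
a point $\e'\ne\e^*$. By Proposition \ref{P5} we can choose
$0<\delta<\min\{\delta_0,\dist(\e',\e^*)\}$ such that no stable pair in $\K$ is
at distance exactly $\delta$ from $\e^*$.

Write $\e(t)=\Theta_t\e_0$. Take $r_n<s_n$, both tending to $L$, with
$\e(r_n)\to\e^*$ and $\e(s_n)\to\e'$. For large $n$ let $t_n$ be the first time
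in $(r_n,s_n)$ at which the continuous function $\dist(\e(t),\e^*)$ equals
$\delta$. Along a subsequence, $\e(t_n)\to\e\in\K$ and
$t_n/r_n\to\lambda\in[1,\infty]$. Clearly $\dist(\e,\e^*)=\delta$. If $\lambda$
were finite, we would have
$\e=\lim_n\Theta_{t_n/r_n}\e(r_n)=\Theta_\lambda\e^*=\e^*$. So $\lambda=\infty$.
For each $t\le1$ we then have $r_n\le tt_n\le t_n$ for large $n$, and therefore
\[
\dist(\Theta_t\e,\e^*)=\lim_n\dist(\e(tt_n),\e^*)\le\delta .
\]
By (\ref{local}), $\e$ is a stable pair. This contradicts the choice of
$\delta$.\smallskip

\noindent\textit{Step 3: random walks.} For a random walk $S_n$, let
$\tilde S_t$ be the walk run at the times of an independent unit Poisson
process. By Theorem 1 in Section XVII.1 of Feller \cite{Fel}, for
$t_n\to\infty$, integers $k_n\sim t_n$, and $a_n>0$,
\begin{equation}
S_{k_n}/a_n\toD Z\quad\Longleftrightarrow\quad\tilde S_{t_n}/a_n\toD Z .
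\label{transfer}
\end{equation}
Let the walks $A_n$ and $B_n$ satisfy (\ref{conv}). The argument for
(\ref{tight}) gives constants $b_n$ such that $\log|A_n/b_n^\gamma|$ and
$\log|B_n/b_n|$ are tight. Passing to subsequences and using (\ref{transfer}),
we see that the independent L\'evy processes $\tilde A$ and $\tilde B$ satisfy
(\ref{conv}) with the same $R$. Apply the result already proved to them, and use
(\ref{transfer}) once more. \done

\subsection{Proofs of Theorem \ref{T2} and Corollary \ref{C1}}

Put $V'_t=V_{2t}-V_t$, which is an independent copy of $V_t$. That (ii) implies
(i), and (iii) when $d=1$, is immediate. If (iii) holds, then (i) holds with
$W=1$ and $N_t=V_t$ on $\{V_t\ne0\}$.

Assume (i). Call $\theta\in\mathbb{R}^d$ \textit{good} if
$\langle\theta,W\rangle\ne0$ a.s. By Fubini's theorem almost every $\theta$ is
good. For good $\theta$ and any $\theta'$ we have
$P\{\langle\theta,V_t\rangle=0\}\to0$ and
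\begin{equation}
\frac{\langle\theta',V_t'\rangle}{\langle\theta,V_t\rangle}\toD
\frac{\langle\theta',W'-W\rangle}{\langle\theta,W\rangle},\label{proj}
\end{equation}
since $N_t$ cancels. For $\theta'=\theta$ the left side is a ratio of i.i.d.\
variables, so it has the law of its reciprocal. As it is tight, its limit has no
atom at $0$. Thus $\langle\theta,W'-W\rangle\neq0$ a.s.\ for every good
$\theta$.

Fix a good $\theta_0$. For each good $\theta$, (\ref{proj}) with
$\theta'=\theta_0$ allows us to apply Theorem \ref{T1} with $\gamma=1$. We get a
function $b_\theta(t)$ such that $\langle\theta,V_t\rangle/b_\theta(t)$ and
$\langle\theta_0,V_t\rangle/b_\theta(t)$ converge to strictly stable laws with a
common index. Put $b=b_{\theta_0}$. By convergence of types, $b_\theta(t)/b(t)$
has a limit in $(0,\infty)$. So for every good $\theta$,
$\langle\theta,V_t\rangle/b(t)$ converges to a strictly stable law whose index
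$\alpha$ does not depend on $\theta$.

The good vectors contain a basis, so $V_t/b(t)$ is tight. They are dense, so all
of its limit laws have the same characteristic function. The limit is infinitely
divisible and non-zero, and its exponent is homogeneous of degree $\alpha$ on a
dense set of rays, hence everywhere. This proves (ii). \done

In Corollary \ref{C1}, sufficiency is clear. If the limit is standard Cauchy,
then $V_t/b(t)$ has a strictly stable limit by Theorem \ref{T2}. Two independent
copies of it have the same ratio as two centered normal variables. So
(\ref{trig}) holds with $u=\pi/2$, $v_1=v_2=0$ and $\tilde v_1=\tilde v_2$:
\[
u\sin(\tilde uz)=\tilde u\cos^2(\tilde v_1z)\sin(uz).
\]
The left side has only simple zeros. Hence $\tilde v_1=0$ and $\tilde u=u$, so
the index is $2$. \done

\subsection{Proof of Theorem \ref{T3}}

We may take $x_1=1$ and $x_0=0$, so that $T_t:=U_t/V_t=A_t/(A_t+B_t)$. In the
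L\'evy--It\^o decomposition the jumps of $V$ carry i.i.d.\ labels, equal to $1$
if the jump belongs to $A$ and to $0$ otherwise. The labels are independent of
the jumps and of the Gaussian parts. Let $J_t$ be the jump of $V$ of largest
modulus on $[0,t]$, the earliest one in case of ties. Let $\xi_t$ be its label
and $M_t=|J_t|$.\smallskip

\noindent\textit{Sufficiency.} In cases (i) and (iii),
$(A_t,B_t)/b(t)\toD(Z_p,Z_1-Z_p)$, where $Z$ is a drift in case (iii). This
gives the stated limits.

In case (ii) with $L=0$, the sum of the moduli of the jumps is a driftless
subordinator with a slowly varying L\'evy function. It therefore equals
$M_t(1+o_P(1))$. This is the continuous time form of Darling's theorem
\cite{Dar}; see the proof of Lemma 3 in \cite{KM}. For $L=\infty$ the same
applies to the jumps of modulus greater than $1$. The remaining parts of $A_t$
and $B_t$ are $O_P(t)$, and $M_t/t\to\infty$ in probability. In both cases
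$V_t=J_t+o_P(M_t)$ and $A_t=\xi_tJ_t+o_P(M_t)$, so $T_t\toD X$.\smallskip

\noindent\textit{Necessity.} Let $T_t\toD T$ and put $c=P\{T\notin\{0,1\}\}$. If
$c=1$, then $|A_t|/|B_t|\toD|T|/|1-T|\in(0,\infty)$. By Theorem \ref{T1},
$A_t/b(t)$ has a strictly stable limit. Then so does $V_t/b(t)$, and (i) or
(iii) holds. We assume from now on that $c<1$, and prove (ii).\smallskip

\noindent\textit{Step 1: large jumps are not negligible.} Let $V^{[x]}$ be the
process $V$ with its jumps of modulus greater than $x$ removed. Let $\nu(x)$ and
$V_2(x)$ be the mean and variance of $V_1^{[x]}$. Following Pruitt \cite{Pr81},
put
\[
h(x)=\Lb(x)+x^{-1}|\nu(x)|+x^{-2}V_2(x)>0 .
\]
Then $h(x)\to0$ as $x\to\infty$. When $L=0$ we have $h(x)\to\infty$ as
$x\searrow0$, because $V$ is not compound Poisson. We claim that for some $K$,
\begin{equation}
h(x)\le K\Lb(x)\quad\text{for all }x\text{ near }L.\label{dom}
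\end{equation}
Otherwise $\Lb(x_n)/h(x_n)\to0$ along some $x_n\to L$. Choose $K_n\to\infty$ so
slowly that $t_n=K_n/h(x_n)$ satisfies $t_n\to L$ and $t_n\Lb(x_n)\to0$. Put
$b_n=t_n|\nu(x_n)|+(t_nV_2(x_n))^{1/2}$. Then $b_n/x_n\to\infty$, and
$V_{t_n}=V_{t_n}^{[x_n]}$ with probability tending to $1$. By the central limit
theorem, along a subsequence $V_{t_n}/b_n$ converges to a normal law with mean
$\mu$ and variance $\sigma^2$, where $|\mu|+\sigma=1$ and $\sigma\ge0$. The
limits of $A_{t_n}/b_n$, $B_{t_n}/b_n$ and their sum are then a.s.\ non-zero.
This gives $c=1$, a contradiction.

By (\ref{dom}), $\Lb>0$ near $L$, and $\Lb(0+)=\infty$ if $L=0$. In particular
$P\{M_t>0\}\to1$.\smallskip

\noindent\textit{Step 2: $\log|V_t|-\log M_t$ is tight.} Put
$\varphi(y)=\sup\{x:\Lb(x)>y\}$. Fix $y>0$ and let $x=\varphi(y/t)$, so that
$x\to L$ as $t\to L$. Then $t\Lb(x)\le y$ and $P\{M_t<x\}\le e^{-y}$. On
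$\{M_t\ge x\}$, the ratio $|V_t|/M_t$ is at most the number of jumps of modulus
greater than $x$ plus $|V_t^{[x]}|/x$. By (\ref{dom}), this bound has mean at
most $y+Ky+(Ky)^{1/2}$. As $y$ is arbitrary, $|V_t|/M_t$ is tight.

For the other direction, write $A_t=A_t^\circ+\xi_tJ_t$. On $\{M_t>0\}$ the label
$\xi_t$ is independent of $(A_t^\circ,J_t,V_t)$. If $M_t>2N|V_t|>0$, then at
least one of the two values of $\xi_t$ makes $|T_t|>N$. Hence
\[
\min(p,q)\,P\{M_t>2N|V_t|>0\}\le P\{|T_t|>N\}.
\]
Since $T_t$ is tight, so is $M_t/|V_t|$.\smallskip

\noindent\textit{Step 3: $\Lb$ is slowly varying.} Let $M_t^A$ and $M_t^B$ be the
largest jump moduli of $A$ and $B$ on $[0,t]$, and put
$D_t=\log M_t^A-\log M_t^B$. Step 2, applied at the times $pt$ and $qt$, shows
that $\log|A_t/B_t|-D_t$ is tight. Also $\log|A_t/B_t|$ converges in
distribution in $[-\infty,\infty]$ to a limit that is finite with probability
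$c$. Therefore
\begin{equation}
\lim_{N\to\infty}\limsup_{t\to L}\big|P\{|D_t|\le N\}-c\big|=0.\label{cD}
\end{equation}

Take any $t_n\to L$ and set $\ell_n(y)=\log\varphi(y/t_n)$. This is
non-increasing in $y$, and finite for each $y>0$ when $n$ is large. With
independent standard exponential variables $\varpi$ and $\varpi'$, for each
$r>0$,
\[
D_{rt_n}\eqD\ell_n\big(\varpi/(pr)\big)-\ell_n\big(\varpi'/(qr)\big).
\]
Pass to a subsequence along which $\ell_n(y)-\ell_n(y')$ converges in
$[0,\infty]$ for all rationals $0<y<y'$. Let $O$ be the open set of those $y>0$
that have a neighborhood on which the oscillation of $\ell_n$ stays bounded as
$n\to\infty$. Let $G=\bigcup I\times I$, where $I$ runs over the components of
$O$.

If $(y,y')\in G$, then $\ell_n(y)-\ell_n(y')$ stays bounded. If a point outside
$O$ lies strictly between $y$ and $y'$, then $|\ell_n(y)-\ell_n(y')|\to\infty$,
by monotonicity and the choice of the subsequence. In all other cases $y=y'$, or
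one of $y,y'$ is an endpoint of a component, and such pairs form a null set. So
(\ref{cD}) gives, for every $r>0$,
\[
c=pqr^2\iint_Ge^{-r(py+qy')}\dd y\,\dd y'
=r^2\int_0^\infty e^{-rw}\tau(w)\,\dd w,
\]
where $\tau(w)$ is $p$ times the Lebesgue measure of
$\{y:(y,(w-py)/q)\in G\}$. By uniqueness of Laplace transforms, $\tau(w)=cw$
a.e.

Suppose that $O$ has a component $I=(k,k')$. Then $c>0$. If $w\in I$ and
$w=py+qy'$ with $(y,y')\in G$, then both $y$ and $y'$ lie in $I$. This gives
$\tau(w)\le\min(w-k,k'-w)$ on $I$, which is compatible with $\tau(w)=cw$ only if
$k=0$ and $k'=\infty$. But then $c=1$. Hence $O$ is empty, and
$\ell_n(y)-\ell_n(y')\to\infty$ along the subsequence for all $y<y'$.

If $\Lb$ were not slowly varying, there would be $\lambda>1$ and $x_n\to L$ with
$\Lb(x_n)\ge\lambda\Lb(2x_n)$. Take $t_n=1/\Lb(2x_n)$ and $1<y<y'<\lambda$. Then
$\varphi(y/t_n)\le2x_n$ and $\varphi(y'/t_n)\ge x_n$, so
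$\ell_n(y)-\ell_n(y')\le\log2$. This is a contradiction.

Finally let $L=0$. Slow variation gives
$\int_{|y|\le1}|y|\Lambda(\dd y)<\infty$ and $x\Lb(x)\to0$. By (\ref{dom}),
$V_2(x)\to0$ and $\nu(x)\to0$ as $x\searrow0$. So $V$ has no Gaussian part and
no drift, and (ii) holds.\smallskip

\noindent\textit{Sums.} If $T(n)\toD T$, then $T(\cdot)$ evaluated at an
independent Poisson time with mean $t$ also converges to $T$ as $t\to\infty$.
This variable is $U_t/V_t$ for $V=\tilde S$. So necessity follows from the above
and (\ref{transfer}). Conversely, $T(n)\eqD S_{K_n}/S_n$, where $K_n$ is an
independent binomial variable and $K_n/n\to p$ in probability. In cases (i) and
(iii), conditioning on $K_n$ and using (\ref{transfer}) gives
$(S_{K_n},S_n-S_{K_n})/b(n)\toD(Z_p,Z_1-Z_p)$. In case (ii), Darling's theorem
\cite{Dar} gives $\sum_{i\le n}|Y_i|/\max_{i\le n}|Y_i|\to1$ in probability, so
$T(n)\toD X$. \done

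\section{Appendix}

The first lemma rests on a standard estimate of Carleman type, which we include
in the proof.

\begin{lemma}\label{L1}
Let $Q$ be an entire function without zeros. Suppose that on each of the closed
half-planes $\re z\ge0$ and $\re z\le0$, $Q$ is a quotient of two functions
$F\not\equiv0$ that are analytic in a neighborhood of that half-plane and
satisfy there
\[
\log|F(z)|\le C(1+|\re z|)\log(2+|z|).
\]
Then $Q(z)=Q(0)e^{\lambda z}$ for some $\lambda$.
\end{lemma}

\noindent\textbf{Proof.} Let $F$ be such a function on the right half-plane, and
choose $x>0$ with $F(x)\ne0$. For $\rho\ge2x$ consider the harmonic measure of
the half-disc $\{|z|<\rho,\ \re z>0\}$ seen from $x$. On the diameter it is
dominated by the Poisson kernel $x/(\pi(x^2+y^2))$ of the half-plane. On the arc
$\zeta=\rho e^{\ii\omega}$ its density in $\omega$ is, by reflection,
\[
\frac{\rho^2-x^2}{2\pi}\cdot
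\frac{4\rho x\cos\omega}{|\zeta-x|^2|\zeta+x|^2},
\]
which lies between two positive constant multiples of $\rho^{-1}\cos\omega$.
Since $\log|F|$ is subharmonic, its integral against this measure is at least
$\log|F(x)|$. The positive part of $\log|F|$ contributes $O(1)$ on the diameter
and $O(\log\rho)$ on the arc. So the negative part contributes $O(\log\rho)$,
and
\[
\int_{-\pi/2}^{\pi/2}\big|\log|F(\rho e^{\ii\omega})|\big|\cos\omega\,\dd\omega
=O(\rho\log\rho),\qquad\rho\to\infty .
\]
The same holds on the left. Write $Q=e^{G}$ with $G(z)=\sum_ng_nz^n$ entire. It
follows that
$\int_0^{2\pi}|\re G(\rho e^{\ii\omega})||\cos\omega|\,\dd\omega
=O(\rho\log\rho)$. For $n\ge2$,
\[
g_{n-1}\rho^{n-1}+g_{n+1}\rho^{n+1}
=\frac2\pi\int_0^{2\pi}\re G(\rho e^{\ii\omega})\cos\omega\;
e^{-\ii n\omega}\,\dd\omega=O(\rho\log\rho).
\]
Hence $g_n=0$ for $n\ge3$, and the case $n=3$ then gives $g_2=0$. \done

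\begin{lemma}\label{L2}
Let $A$ be a non-zero real L\'evy process. If $|A_t|\eqD\beta(t)|A_1|$ for all
$t>0$, with constants $\beta(t)>0$, then $A$ is strictly stable.
\end{lemma}

\noindent\textbf{Proof.} By stochastic continuity, $\beta$ is continuous and
$\beta(0+)=0$. Write $\Psi=u+\ii v$ and $\phi(s)=E\cos(sA_1)$. The hypothesis
says that
\begin{equation}
e^{-tu(s)}\cos(tv(s))=\phi(\beta(t)s).\label{abs}
\end{equation}
If $u\equiv0$, then $A$ is a drift. Otherwise the zeros of $u$ form a discrete
set. Fix $s_0>0$ with $u(s_0)>0$. By (\ref{abs}),
$u(s)=\lim_{t\searrow0}(1-\phi(\beta(t)s))/t$. Since $\beta(t)$ takes all small
positive values as $t\searrow0$,
\[
\frac{1-\phi(xs)}{1-\phi(xs_0)}\to\frac{u(s)}{u(s_0)},\qquad x\searrow0 .
\]
A limit of this form that is positive on a set of positive measure is a power of
$s$ (\cite{BGT}, Theorem 1.4.1). So $u(s)=cs^\alpha$ for $s>0$, with $c>0$, and
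$\alpha>0$ because $u(0+)=0$.

Put $\ell=\limsup_{s\to\infty}s^{-\alpha}\log|\phi(s)|$. By (\ref{abs}),
$\beta(t)^\alpha\ell=-ct$ unless $\cos(tv(s))\to0$ as $s\to\infty$. If the latter
happens for one $t$, then the continuous function $v$ has a finite limit at
infinity, and so it happens for only countably many $t$. Thus
$\beta(t)^\alpha/t$ is constant off a countable set. By continuity and
$\beta(1)=1$, we have $\beta(t)=t^{1/\alpha}$.

Comparing (\ref{abs}) at $(t,s)$ and at $(ts^\alpha,1)$ now gives
$\cos(tv(s))=\cos(ts^\alpha v(1))$ for all $t>0$. Hence
$|v(s)|=s^\alpha|v(1)|$, and by continuity $v(s)=s^\alpha v(1)$ for $s>0$.
Therefore $\Psi(s)=s^\alpha\Psi(1)$ for $s>0$. \done

\end{document}
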